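\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,mathrsfs}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newcommand{\e}{\varepsilon}
\newcommand{\s}{\sigma}
\newcommand{\h}{\mathscr H}
\newcommand{\K}{\mathscr K}
\newcommand{\E}{\mathscr E}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\bS}{\boldsymbol S}
\newcommand{\am}{^{(\infty)}}
\newcommand{\df}{\stackrel{\mathrm{def}}{=}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\trace}{\operatorname{trace}}

\begin{document}

\title[A converse to Weyl's inequality]{Functions of noncommuting self-adjoint operators and a converse to Weyl's inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
If two tuples of noncommuting self-adjoint operators are close, then the singular values of their functions of exponential type are close. We prove the converse, with a linear estimate, whenever one of the tuples generates a $C^*$-algebra without nonzero compact operators. This determines the distance between the unitary orbits up to the factor $60$, for any number of operators and with no relations imposed on them. The result is a quantitative form of Voiculescu's theorem on approximate unitary equivalence. It fails for pairs of matrices because of a topological obstruction. For tuples of unitary operators we obtain a two-sided estimate of the Haagerup--R\o rdam distance and describe the families that admit H\"older continuous representations.
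\end{abstract}

\maketitle
\tableofcontents

\section{\bf Introduction}

This paper is about the following question: can the distance between two tuples of noncommuting self-adjoint operators be recovered from Lipschitz type estimates for their functions? For tuples $A=(A_1,\dots,A_d)$ and $B=(B_1,\dots,B_d)$ of bounded operators, put
$$
\|A-B\|\df\max_j\|A_j-B_j\|,\qquad
\dist(A,B)\df\inf\{\|UAU^*-B\|:\ U\text{ is unitary}\}.
$$

We first recall some direct estimates. Functions in the Besov class $B^1_{\infty,1}$ are Lipschitz in the operator norm on self-adjoint operators \cite{Pe}, on normal operators \cite{APPS}, and on commuting self-adjoint tuples \cite{NP}. For noncommuting pairs, Aleksandrov, Nazarov and Peller \cite{ANP} considered the calculus
\begin{equation}\label{doi}
f(A_1,A_2)=\iint f(x,y)\,dE_{A_1}(x)\,dE_{A_2}(y).
\end{equation}
They proved that functions in $B^1_{\infty,1}(\R^2)$ are Lipschitz in the Schatten--von Neumann norm $\bS_p$ for $1\le p\le2$, but need not be Lipschitz in the operator norm.

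The estimate in the operator norm is restored if the size of $f$ is measured on operators rather than on points of the plane. It then holds for products of any length. Let $\E_\s$ be the set of noncommutative trigonometric polynomials with matrix coefficients that have exponential type at most $\s$ and are bounded by $1$ on all self-adjoint tuples (see \S\,\ref{prel}). The inequalities of Bernstein and Weyl show that the quantity
\begin{equation}\label{rho}
\rho(A,B)\df\sup_{\s>0}\ \sup_{f\in\E_\s}\ \sup_{k\ge0}\ \frac{|s_k(f(A))-s_k(f(B))|}{\s},
\end{equation}
where the $s_k$ are singular values, does not exceed $\dist(A,B)$.

Estimates in the opposite direction are classical in the commutative case. The distance between unitary orbits is determined by spectral data for one self-adjoint operator \cite{AD}, and up to a constant factor for normal matrices \cite{BDM}; see \cite{D1} for normal operators. The problem for general operators was taken up by Davidson \cite{D2}, and for weighted shifts by Marcoux \cite{M}.

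For arbitrary tuples the basic qualitative fact is Voiculescu's theorem \cite{V}. It implies that if $C^*(A)$ and $C^*(B)$ contain no nonzero compact operators, then $\dist(A,B)=0$ exactly when all polynomials in $A$ and in $B$ have equal norms. Quantitative results were obtained by Haagerup and R\o rdam \cite{HR} for rotation algebras and by Kirchberg and Phillips \cite{KP} for exact continuous fields. For general unitary tuples of infinite multiplicity, Gerhold, Pandey, Shalit and Solel \cite{GPSS} bounded the distance by a constant times the square root of a dilation distance. In the improved form given in \cite{GS}, their result reads
\begin{equation}\label{sqrt}
{\rm d}_{\rm mr}\le\dist\le10\,{\rm d}_{\rm mr}^{1/2},
\end{equation}
where ${\rm d}_{\rm mr}$ is the Hausdorff distance between the matrix ranges. The exponent $1/2$ cannot be increased. Thus \eqref{sqrt} identifies the topology, but not the order of magnitude of the distance.

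Our main result, proved in \S\,\ref{main}, identifies the order of magnitude:

\medskip
{\it Let $A$ and $B$ be tuples of bounded self-adjoint operators on a separable infinite-dimensional Hilbert space. If $C^*(B)$ contains no nonzero compact operators, then}
$$
\rho(A,B)\le\dist(A,B)\le60\,\rho(A,B).
$$

Here $A$ is arbitrary, and no nuclearity or exactness is assumed. The case $d=2$ covers nonnormal operators $A_1+{\rm i}A_2$. We also show that a single value of $\s$ suffices: if no function in $\E_\s$ separates the singular values by more than $1/2$, then $\dist(A,B)\le30/\s$.

The main tool is the construction, in \S\,\ref{inter} and \S\,\ref{isom}, of an almost intertwining isometry from inequalities between norms of polynomials of degree $n$. Its error is of order $1/n$. The first step is to sum the projections onto the subspaces generated by words of length at most $k$. Belovs \cite{B2} used this device for polynomials on a discrete cube to pass from the polynomial method to the adversary method in quantum query complexity; see also \cite{B1} for adversary bounds with unitary oracles. The final step, from isometries to unitary operators, is an absorption argument of the kind used in \cite{GPSS}.

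In \S\,\ref{matr} we deduce from the Borsuk--Ulam theorem that the assumption on $B$ cannot be dropped. In \S\,\ref{two} we show that one needs products of arbitrarily many exponentials, so that functions of the form \eqref{doi} do not suffice. We also show there, for unitary tuples, that matrix coefficients are needed. Unitary tuples and their H\"older continuous families are treated in \S\,\ref{unit}.

All our results concern the operator norm, and we do not try to optimize the constants. The known facts that we use are gathered in \S\,\ref{prel}.

\section{\bf Preliminaries}\label{prel}

Unless stated otherwise, tuples consist of $d$ bounded operators on a separable Hilbert space. All $C^*$-algebras and their representations are unital. We write $A\am=A\oplus A\oplus\cdots$, and $\cong$ stands for unitary equivalence. For $k\ge0$, $s_k(T)$ is the distance from $T$ to the operators of rank at most $k$. Thus $s_0(T)=\|T\|$, and $s_k(T)$ tends to the essential norm $\|T\|_{\rm e}$.

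\medskip
{\bf 2.1. Functions of exponential type.} A {\it trigonometric polynomial} in noncommuting variables $x_1,\dots,x_d$ is a finite sum $f$ of terms
\begin{equation}\label{term}
c\otimes e^{{\rm i}t_1x_{j_1}}\cdots e^{{\rm i}t_mx_{j_m}},\qquad c\in M_r(\C),\quad t_l\in\R.
\end{equation}
The size $r$ is arbitrary, but the same for all terms. We say that $f$ has {\it type at most} $\s$ if $|t_1|+\dots+|t_m|\le\s$ in every term. For a self-adjoint tuple $A$ on $\h$, substitution gives an operator $f(A)$ on $\C^r\otimes\h$. Let $\|f\|_\infty$ be the supremum of $\|f(A)\|$ over all self-adjoint tuples. Let $\E_\s$ consist of all $f$ of type at most $\s$ with $\|f\|_\infty\le1$.

For scalar sums of terms $c\,e^{{\rm i}sx_1}e^{{\rm i}tx_2}$ this is the calculus \eqref{doi}. In that case $\|f\|_\infty$ is the norm of $f$ as a Schur multiplier, which can be much larger than its supremum on $\R^2$.

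If $f\in\E_\s$, the entire function $z\mapsto f(A+z(B-A))$ has exponential type at most $\s\|A-B\|$ and is bounded by $1$ on $\R$. Bernstein's inequality gives
\begin{equation}\label{bern}
\|f(A)-f(B)\|\le\s\|A-B\|,\qquad f\in\E_\s.
\end{equation}
Since $|s_k(S)-s_k(T)|\le\|S-T\|$, it follows that $\rho(A,B)\le\dist(A,B)$.

\medskip
{\bf 2.2. Polynomials in unitary operators.} A {\it Laurent polynomial of degree at most} $n$ is a sum $p=\sum c_w\otimes w$. Here $w$ runs over the words of length at most $n$ in the free group $\mathbb F_d$, and $c_w\in M_r(\C)$. We denote by $\|p\|_\infty$ its norm in $M_r\otimes C^*(\mathbb F_d)$, that is, the supremum of $\|p(U)\|$ over all unitary tuples $U$.

For unitary tuples $U$ and $V$ on the same space, write $V_j=e^{{\rm i}K_j}U_j$ with $K_j=K_j^*$ and $\|K_j\|\le\frac\pi2\|U_j-V_j\|$. The same argument gives
\begin{equation}\label{bernu}
\|p(U)-p(V)\|\le\tfrac\pi2\,n\,\|p\|_\infty\|U-V\|.
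\end{equation}

\medskip
{\bf 2.3. The theorems of Voiculescu and Krein.} We use Voiculescu's theorem in the following form (see \cite{V} and \cite[\S\,II.5]{D3}).

{\it Let $B$ be a tuple on a separable infinite-dimensional space. Let $\pi$ be a representation of $C^*(B)$ on a separable space that annihilates all compact operators in $C^*(B)$. Then $\dist(B,B\oplus\pi(B))=0$.}

By M.G. Krein's theorem \cite{Kr}, a bounded symmetric operator defined on a subspace has a self-adjoint extension of the same norm to the whole space.

\begin{lem}\label{krein}
Let $A$ and $B$ be self-adjoint tuples and let $J$ be an isometry with $\|BJ-JA\|\le\delta$. Then $\dist(B,A\oplus C)\le\delta$ for some self-adjoint tuple $C$, possibly on the zero space.
\end{lem}

\begin{proof}
The operator $J\xi\mapsto(B_jJ-JA_j)\xi$ is symmetric on the range of $J$. Let $K_j$ be a self-adjoint extension with $\|K_j\|\le\delta$. Then $(B_j-K_j)J=JA_j$. Hence the range of $J$ reduces $B-K$, and the restriction is unitarily equivalent to $A$.
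\end{proof}

\section{\bf Almost intertwining operators}\label{inter}

Throughout this section $U$ and $V$ are unitary tuples, $U$ acts on $\h$, $n\ge0$ is an integer, and $0\le\e<1$. We assume that
\begin{equation}\label{hyp}
\|p(U)\|\le\|p(V)\|+\e\|p\|_\infty
\end{equation}
for all Laurent polynomials $p$ of degree at most $n$, and we put $c\df(1-\sqrt\e)/2$.

\medskip
{\bf Definition.} {\it An operator $W$ from $\h$ to a Hilbert space $\K$, not necessarily separable, is called admissible if $\|W\|\le1/2$ and there is a representation $\pi$ of $C^*(V)$ on $\K$ such that}
$$
\|\pi(V_j)W-WU_j\|\le\frac1{n+1},\qquad1\le j\le d.
$$

\begin{thm}\label{below}
There is an admissible operator $W$ with values in a separable space such that $\|W\xi\|\ge c\|\xi\|$ for all $\xi\in\h$.
\end{thm}

We first obtain the lower bound on average over a given finite set of vectors.

\begin{lem}\label{aver}
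Let $\xi_1,\dots,\xi_r\in\h$ and $\sum\|\xi_i\|^2=1$. Then there is an admissible $W$ with $\sum\|W\xi_i\|^2\ge c^2$.
\end{lem}

\begin{proof}
Put $\xi=\sum e_i\otimes\xi_i\in\C^r\otimes\h$. On
$$
\big(M_r\otimes C^*(V)\big)\oplus\big(M_r\otimes C^*(\mathbb F_d)\big)
$$
consider the seminorm $(a,b)\mapsto\|a\|+\e\|b\|$. By \eqref{hyp}, it dominates the functional $(p(V),p)\mapsto(p(U)\xi,\xi)$, defined for $p$ of degree at most $n$ with $r\times r$ coefficients. The Hahn--Banach theorem yields functionals $\varphi'$ and $\varphi''$ on the two summands such that $\|\varphi'\|\le1$, $\|\varphi''\|\le\e$, and
$$
(p(U)\xi,\xi)=\varphi'(p(V))+\varphi''(p).
$$

A bounded functional $\varphi$ on a $C^*$-algebra is a matrix coefficient of a representation, with both vectors of norm $\|\varphi\|^{1/2}$. Every representation of $M_r\otimes\mathscr A$ is equivalent to one of the form ${\rm id}\otimes\pi$. Therefore
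\begin{equation}\label{dec}
(p(U)\xi,\xi)=(p(V')\xi',\eta')+(p(V'')\xi'',\eta''),
\end{equation}
where $V'=\pi(V)$ for a representation $\pi$ of $C^*(V)$, $V''$ is some unitary tuple, and
$$
\|\xi'\|,\ \|\eta'\|\le1,\qquad\|\xi''\|,\ \|\eta''\|\le\sqrt\e.
$$

Put
$$
T=U\oplus V'\oplus V'',\qquad x=(\xi,\xi',\xi''),\qquad y=(\xi,-\eta',-\eta''),
$$
and write $x=\sum e_i\otimes x_i$, $y=\sum e_i\otimes y_i$. Identity \eqref{dec} says that $(p(T)x,y)=0$. Taking for $p$ a matrix unit tensored with a word, we get
\begin{equation}\label{orth}
(w(T)x_i,y_l)=0\quad\text{for all $i$, $l$ and all words $w$ of length at most $n$}.
\end{equation}
Let $P_k$ be the orthogonal projection onto the span of the vectors $w(T)x_i$, where $1\le i\le r$ and $w$ has length at most $k$. Set
$$
Z\df\frac1{n+1}\sum_{k=0}^nP_k.
$$
Then $0\le Z\le I$ and $Zx_i=x_i$, while $Zy_i=0$ by \eqref{orth}.

We have $T_jP_kT_j^*\le P_{k+1}$, and so
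$$
T_jZT_j^*-Z\le\frac{P_{n+1}-P_0}{n+1}\le\frac I{n+1}.
$$
In the same way $T_j^*ZT_j-Z\le I/(n+1)$, which is equivalent to $Z-T_jZT_j^*\le I/(n+1)$. Hence
\begin{equation}\label{comm}
\|T_jZ-ZT_j\|\le\frac1{n+1}.
\end{equation}

Write $Z$ as a $3\times3$ block matrix according to the definition of $T$. Since $\|Z-\frac12I\|\le\frac12$, its off-diagonal blocks have norm at most $1/2$. By \eqref{comm}, the block $W\df Z_{21}$ is admissible.

Finally, $(I\otimes Z)(x-y)=x$ and $x-y=(0,\xi'+\eta',\xi''+\eta'')$. Taking the inner product with $(\xi,0,0)$, we obtain
\begin{align*}
1&=\big(\xi'+\eta',(I\otimes Z_{21})\xi\big)+\big(\xi''+\eta'',(I\otimes Z_{31})\xi\big)\\
&\le2\|(I\otimes W)\xi\|+\sqrt\e.
\end{align*}
Thus $\|(I\otimes W)\xi\|\ge c$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{below}]
If $W_1$ and $W_2$ are admissible and $0\le t\le1$, then
$$
\xi\mapsto\sqrt t\,W_1\xi\oplus\sqrt{1-t}\,W_2\xi
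$$
is admissible. Hence the operators $W^*W$ with $W$ admissible form a convex set.

Let $F\subset\h$ be finite-dimensional and let $b<c^2$. We claim that the compression of some $W^*W$ to $F$ is greater than $bI$. Otherwise the convex set of these compressions can be separated from the open convex set $\{S=S^*:S>bI\}$. The separating functional is bounded below on the latter set, so after normalization it has the form $S\mapsto\trace DS$ with $D\ge0$ and $\trace D=1$. Then $\trace DW^*W\le b$ for all admissible $W$. Writing $D=\sum(\cdot,\xi_i)\xi_i$, we contradict Lemma \ref{aver}.

Now take increasing finite-dimensional subspaces $F_m$ with dense union. Choose admissible operators $W_m:\h\to\K_m$, with representations $\pi_m$, such that $\|W_m\xi\|^2\ge(c^2-1/m)\|\xi\|^2$ on $F_m$. Let $\K$ be the ultraproduct of the $\K_m$ along a free ultrafilter, and let $\pi$ be the ultraproduct of the $\pi_m$. The operator $W\xi=(W_m\xi)_m$ is admissible, and $\|W\xi\|\ge c\|\xi\|$ on a dense set, hence everywhere. The closed span of $\pi(C^*(V))W\h$ is separable and reduces $\pi$, so we may use it in place of $\K$.
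\end{proof}

\section{\bf Almost intertwining isometries}\label{isom}

We are going to replace $W$ by its isometric factor. The next lemma is a form of a known perturbation bound for the polar decomposition (cf. \cite{Li}); we include the proof.

\begin{lem}\label{polar}
Let $W=JP$ and $W'=J'P'$, where $J$, $J'$ are isometries and $P,P'\ge cI$ with $c>0$. Then $\|J-J'\|\le\sqrt2\,c^{-1}\|W-W'\|$.
\end{lem}

\begin{proof}
Put $E=W'-W$, $S=I-J'^*J$, and $Q=I-J'J'^*$. Then $P'S+SP=J'^*E-E^*J$. Hence
$$
S=\int_0^\infty e^{-tP'}(J'^*E-E^*J)e^{-tP}\,dt,\qquad\|S\|\le\|E\|/c.
$$
Also $QJ=-QEP^{-1}$, so $\|QJ\|\le\|E\|/c$. It remains to note that $J-J'=QJ-J'S$ and that the two terms have orthogonal ranges.
\end{proof}

\begin{thm}\label{isou}
Let $U$ and $V$ be unitary tuples and $0\le\e<1$. Suppose that \eqref{hyp} holds for all Laurent polynomials of degree at most $n$. Then for every
$$
\gamma>\frac{2\sqrt2}{(1-\sqrt\e)(n+1)}
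$$
there is an isometry $J$ such that $\|V\am J-JU\|\le\gamma$.
\end{thm}

\begin{proof}
Let $W=J_0|W|$ be the operator from Theorem \ref{below}, and let $\pi$ be the corresponding representation. The isometric factor of $\pi(V_j)WU_j^*$ is $\pi(V_j)J_0U_j^*$. By Lemma \ref{polar},
$$
\|\pi(V_j)J_0-J_0U_j\|\le\frac{\sqrt2}{c(n+1)}<\gamma.
$$
By Voiculescu's theorem, $\dist(V\am,V\am\oplus\pi(V))=0$. We obtain $J$ by composing $\xi\mapsto0\oplus J_0\xi$ with a suitable unitary operator.
\end{proof}

We return to self-adjoint tuples, which may act on different spaces. Put
\begin{align*}
\iota(A,B)&\df\inf\{\|B\am J-JA\|:\ J\text{ is an isometry}\},\\
\rho_+(A,B)&\df\sup_{\s>0}\ \sup_{f\in\E_\s}\frac{\|f(A)\|-\|f(B)\|}\s.
\end{align*}
Comparing both tuples with the zero tuple in \eqref{bern}, we see that $\rho_+(A,B)$ is finite. Passing from $J$ to $J\am$ shows that $\iota(A\am,B)\le\iota(A,B)$.

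\begin{thm}\label{isos}
Let $A$ and $B$ be arbitrary self-adjoint tuples.

{\rm(i)} Let $\s>0$ and $0\le\e<1$. If $\|f(A)\|\le\|f(B)\|+\e$ for all $f\in\E_\s$, then
$$
\iota(A,B)\le\frac{2\sqrt2}{(1-\sqrt\e)\,\s}.
$$

{\rm(ii)} We have $\rho_+(A,B)\le\iota(A,B)\le20\,\rho_+(A,B)$.
\end{thm}

\begin{proof}
(i) Let $n\ge1$ and $h=\s/n$, and put $U_j=e^{{\rm i}hA_j}$, $V_j=e^{{\rm i}hB_j}$. If $p$ has degree at most $n$, then $f=p(e^{{\rm i}hx_1},\dots,e^{{\rm i}hx_d})$ has type at most $\s$ and $\|f\|_\infty\le\|p\|_\infty$. So \eqref{hyp} holds, and Theorem \ref{isou} gives an isometry $J$ with
$$
\|V\am J-JU\|\le\frac{2\sqrt2}{(1-\sqrt\e)\,n}.
$$
Let $R=\max\{\|A\|,\|B\|\}$. Since $|e^{{\rm i}t}-1-{\rm i}t|\le t^2/2$ for real $t$,
$$
\|B\am J-JA\|\le\frac1h\|V\am J-JU\|+hR^2\le\frac{2\sqrt2}{(1-\sqrt\e)\,\s}+\frac{\s R^2}n.
$$
Now let $n\to\infty$.

(ii) If $\delta>\iota(A,B)$, Lemma \ref{krein} gives $\dist(B\am,A\oplus C)\le\delta$. By \eqref{bern}, $\|f(A)\|\le\|f(B)\|+\s\delta$ for $f\in\E_\s$. This proves the first inequality.

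If $\lambda>\rho_+(A,B)$, apply (i) with $\e=4/9$ and $\s=4/(9\lambda)$. We get $\iota(A,B)\le27\lambda/\sqrt2<20\lambda$.
\end{proof}

\section{\bf The distance between unitary orbits}\label{main}

In this section $A$ and $B$ are self-adjoint tuples on infinite-dimensional spaces. Let $A_{\rm e}$ be the image of $A$ in a faithful representation, on a separable space, of the quotient of $C^*(A)$ by its ideal of compact operators. Then
$$
\|f(A_{\rm e})\|=\|f(A)\|_{\rm e}
$$
for every trigonometric polynomial $f$. We begin with an upper estimate that holds without any further assumption.

\begin{thm}\label{gen}
We have
\begin{align*}
\dist(A,B)&\le3\max\{\iota(A,B_{\rm e}),\ \iota(B,A_{\rm e})\}\\
&\le60\max\{\rho_+(A,B_{\rm e}),\ \rho_+(B,A_{\rm e})\}.
\end{align*}
\end{thm}

\begin{proof}
Let $\delta$ exceed both $\iota(A,B_{\rm e})$ and $\iota(B,A_{\rm e})$. Then $\iota(A\am,B_{\rm e})<\delta$. By Voiculescu's theorem, $\dist(B,B\oplus B_{\rm e}\am)=0$. So there is an isometry $J$ with $\|BJ-JA\am\|\le\delta$. The same is true with $A$ and $B$ interchanged. By Lemma \ref{krein}, there are tuples
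$$
B'=A\am\oplus C\quad\text{and}\quad A'=B\am\oplus D
$$
with $\dist(B,B')\le\delta$ and $\dist(A,A')\le\delta$.

Observe that $B'\cong A\oplus B'$ and $A'\cong A'\oplus B$. Comparing the direct summands one by one, we get
$$
\dist(B',A')=\dist(A\oplus B',\,A'\oplus B)\le\delta.
$$
Thus $\dist(A,B)\le3\delta$. The second inequality follows from Theorem \ref{isos}(ii).
\end{proof}

We can now prove the main result.

\begin{thm}\label{weyl}
Suppose that $C^*(B)$ contains no nonzero compact operators. Then for every $A$,
\begin{equation}\label{mainin}
\rho(A,B)\le\dist(A,B)\le60\,\rho(A,B).
\end{equation}
Moreover, suppose that for one $\s>0$ and some $\e<1$,
$$
|s_k(f(A))-s_k(f(B))|\le\e\qquad\text{for all}\quad f\in\E_\s,\quad k\ge0.
$$
Then
\begin{equation}\label{one}
\dist(A,B)\le\frac{6\sqrt2}{(1-\sqrt\e)\,\s}.
\end{equation}
\end{thm}

\begin{proof}
The first inequality in \eqref{mainin} was noted in Subsection 2.1. By the assumption on $B$, we have $\|f(B)\|=s_k(f(B))=\|f(B)\|_{\rm e}$ for all $f$ and $k$. Therefore
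\begin{align*}
\|f(A)\|-\|f(B_{\rm e})\|&=s_0(f(A))-s_0(f(B)),\\
\|f(B)\|-\|f(A_{\rm e})\|&=\lim_{k\to\infty}\big(s_k(f(B))-s_k(f(A))\big).
\end{align*}
Hence $\rho_+(A,B_{\rm e})$ and $\rho_+(B,A_{\rm e})$ are at most $\rho(A,B)$, and \eqref{mainin} follows from Theorem \ref{gen}. The same two identities, combined with Theorem \ref{isos}(i) and Theorem \ref{gen}, give \eqref{one}.
\end{proof}

\begin{cor}\label{ampl}
For arbitrary self-adjoint tuples $A$ and $B$, on spaces of any finite or countable dimensions, put $\Delta=\max\{\rho_+(A,B),\rho_+(B,A)\}$. Then
$$
\Delta\le\dist(A\am,B\am)\le60\,\Delta.
$$
\end{cor}

Indeed, $\rho(A\am,B\am)=\Delta$. The next consequence does not involve the norm $\|f\|_\infty$, and it allows the norms of $f(A)$ and $f(B)$ to differ by a large factor.

\begin{cor}
Let $K\ge2$. Suppose that $K^{-1}\|f(B)\|\le\|f(A)\|\le K\|f(B)\|$ for all trigonometric polynomials of type at most $\s$. Then
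$$
\dist(A\am,B\am)\le\frac{60\,\lceil\log_4K\rceil}{\s}.
$$
\end{cor}

\begin{proof}
Let $m=\lceil\log_4K\rceil$ and $f\in\E_{\s/(2m)}$. The hypothesis applied to $(f^*f)^m$ shows that each of $\|f(A)\|$ and $\|f(B)\|$ is at most twice the other. Both are at most $1$, so they differ by at most $1/2$. Apply \eqref{one} to $A\am$ and $B\am$ with $\e=1/2$ and type $\s/(2m)$.
\end{proof}

We also obtain a description of the tuples that are stably close to satisfying a given system of relations.

\begin{cor}
Let $\delta(A,B)$ be the infimum of $\dist(A\oplus\pi_1(B),\pi_2(B))$ over all representations $\pi_1,\pi_2$ of $C^*(B)$ on separable infinite-dimensional spaces. Then
$$
\rho_+(A,B)\le\delta(A,B)\le40\,\rho_+(A,B).
$$
\end{cor}

\begin{proof}
The first inequality follows from \eqref{bern}, since $\|f(\pi_2(B))\|\le\|f(B)\|$. If $\gamma>\iota(A,B)$, then $B\am$ is within $\gamma$ of a tuple $A\am\oplus C$ by Lemma \ref{krein}. Then $A\oplus B\am$ is within $\gamma$ of the same tuple. Hence $\delta(A,B)\le2\iota(A,B)$, and Theorem \ref{isos}(ii) applies.
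\end{proof}

For example, let $B$ be a commuting tuple with joint spectrum $\Omega$. Then $\pi_1(B)$ and $\pi_2(B)$ range over the commuting tuples with spectrum in $\Omega$, and $\|f(B)\|=\max_\Omega\|f\|$. In this case $\delta(A,B)$ measures the failure at $A$ of the usual estimate by the supremum norm.

\section{\bf No converse to Weyl's inequality for matrices}\label{matr}

We show here that Theorem \ref{weyl} is false without the assumption on $B$. The reason is that the sphere $S^2$ admits a continuous odd map to the unitary group $U(2)$, but none to $\C\setminus\{0\}$.

\begin{thm}\label{BU}
There is $c_0>0$ such that for every sufficiently small $\e>0$ there are pairs $A$, $B$ of self-adjoint matrices of the same size with
$$
\rho(A,B)\le\dist(A\oplus A,B\oplus B)\le4\e,\qquad\text{but}\qquad
\dist(A,B)\ge\frac{c_0}{\log^2(1/\e)}.
$$
\end{thm}

We first construct tuples of about $\log(1/\e)$ matrices. Let $\Gamma\subset S^2$ be maximal among the $\e$-separated sets with $\Gamma=-\Gamma$. Every point of $S^2$ is within $\e$ of $\Gamma$, and $\Gamma$ has $O(\e^{-2})$ points. Call distinct points $x,y\in\Gamma$ {\it neighbors} if $|x-y|<4\e$.

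This relation defines a graph on $\Gamma/\{\pm1\}$ whose degree is bounded by an absolute constant. Its edges can be split into a bounded number of matchings. These lift to involutions $\tau_l$ of $\Gamma$ such that
$$
\tau_l(-x)=-\tau_l(x),\qquad|\tau_l(x)-x|<4\e,
$$
and any two neighbors are interchanged by some $\tau_l$. Choose also $O(\log(1/\e))$ even functions $\chi_i:\Gamma\to\{\pm1\}$ that separate the points of $\Gamma/\{\pm1\}$.

Let $T_1,\dots,T_N$ be the operators on $\ell^2(\Gamma)$ of composition with the $\tau_l$ and of multiplication by the $\chi_i$. Thus $N=O(\log(1/\e))$. These operators are self-adjoint and unitary, and they preserve the spaces $\h_+$ and $\h_-$ of even and odd functions. Let $T_j^\pm$ be their restrictions to $\h_\pm$.

\begin{lem}\label{obstr}
Let $W:\h_+\to\h_-$ satisfy $\|W\xi\|\ge\frac12\|\xi\|$ for all $\xi$, and let $\|T_j^-W-WT_j^+\|\le\eta$ for all $j$. Then $(N+1)\eta\ge1/4$.
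\end{lem}

\begin{proof}
Suppose that $(N+1)\eta<1/4$. Replace $W$ by $\frac12(W+\chi_iW\chi_i)$ for each $i$ in turn. No step increases the commutators with the functions $\chi_i$, so each step changes the operator by at most $\eta/2$. We arrive at an operator $W_0$ that commutes with all the $\chi_i$ and satisfies $\|W-W_0\|\le N\eta/2$.

Since the $\chi_i$ separate antipodal pairs, $W_0$ is multiplication by an odd function $g$, and $|g|>3/8$. Moreover, $\|T_j^-W_0-W_0T_j^+\|\le(N+1)\eta$. Hence $|g(x)-g(y)|<1/4$ whenever $x$ and $y$ are neighbors.

The function
$$
G(s)=\sum_{x\in\Gamma}(2\e-|s-x|)_+\,g(x),\qquad s\in S^2,
$$
is continuous and odd. For each $s$ at least one weight is positive, and any two points with positive weights are neighbors. Therefore $G$ does not vanish, which contradicts the Borsuk--Ulam theorem.
\end{proof}

\begin{proof}[Proof of Theorem \ref{BU}]
Let $e_{jk}$ be the matrix units of $M_N$. On $\C^N\otimes\h_\pm$ put
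$$
X^\pm=\sum_{j=1}^Nj\,e_{jj}\otimes I,\qquad
Y^\pm=\sum_{j=1}^Ne_{jj}\otimes T_j^\pm+\sum_{j=1}^{N-1}(e_{j,j+1}+e_{j+1,j})\otimes I.
$$
Let $A=(X^+,Y^+)$ and $B=(X^-,Y^-)$.

The matrix function
$$
u(x)=\begin{pmatrix}x_3&x_1-{\rm i}x_2\\x_1+{\rm i}x_2&-x_3\end{pmatrix},\qquad x\in S^2,
$$
is unitary and odd, and $\|u(x)-u(y)\|=|x-y|$. Multiplication by $u$ is a unitary operator from $\h_+\oplus\h_+$ onto $\h_-\oplus\h_-$. It intertwines $T_j^+\oplus T_j^+$ and $T_j^-\oplus T_j^-$ with error at most $4\e$. Hence $\dist(A\oplus A,B\oplus B)\le4\e$. Since $s_{2k}(S\oplus S)=s_k(S)$, this distance is at least $\rho(A,B)$.

Now let $U$ be unitary with $\|BU-UA\|=\eta$. We may assume that $\eta\le1/4$. The block diagonal part of $U$ is
$$
U_0=\sum_je_{jj}\otimes W_j=\frac1{2\pi}\int_{-\pi}^\pi e^{{\rm i}tX^-}Ue^{-{\rm i}tX^+}\,dt,
$$
so $\|U-U_0\|\le2\eta$. In particular, $\|W_1\xi\|\ge\frac12\|\xi\|$. As $\|Y^\pm\|\le3$, we have $\|Y^-U_0-U_0Y^+\|\le13\eta$. Reading off the blocks, we find that
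$$
\|W_j-W_{j+1}\|\le13\eta,\qquad\|T_j^-W_j-W_jT_j^+\|\le13\eta.
$$
Thus $\|T_j^-W_1-W_1T_j^+\|\le26N\eta$ for every $j$. By Lemma \ref{obstr}, $\eta\ge(104N(N+1))^{-1}$.
\end{proof}

{\bf Remark.} The proof is unchanged if the zero pair on $\ell^2$ is added as a direct summand to both $A$ and $B$. So the example also exists in infinite dimensions.

\section{\bf Two smaller classes of functions}\label{two}

Our first example shows that the number $m$ of factors in \eqref{term} cannot be kept bounded. In particular, Theorem \ref{weyl} fails if only functions of the form \eqref{doi} are used, even with matrix coefficients.

\begin{thm}
For every $\delta\in(0,1)$ there are self-adjoint pairs $A$ and $B$ of infinite multiplicity with $\dist(A,B)\ge\sin(\delta/2)$ and with the following property. If $f\in\E_\s$ and every term of $f$ has at most $m$ factors, then
$$
0\le\|f(A)\|-\|f(B)\|\le\tfrac12m^2\delta^2\s.
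$$
\end{thm}

\begin{proof}
Put
$$
R(\theta)=\begin{pmatrix}\cos\theta&\sin\theta\\\sin\theta&-\cos\theta\end{pmatrix},\qquad A(\theta)=(R(0),R(\theta)),
$$
and let $B=(A(-\delta)\oplus A(\delta))\am$ and $A=A(0)\am\oplus B$. The operator $A_1-A_2$ has a nontrivial kernel, while $|B_1-B_2|=2\sin(\delta/2)I$. This gives the lower bound for the distance.

Since $e^{{\rm i}tR(\theta)}=(\cos t)I+{\rm i}(\sin t)R(\theta)$, the function $F(\theta)=f(A(\theta))$ is a trigonometric polynomial in $\theta$ of degree at most $m$. By \eqref{bern}, $\|F(\theta)-f(0)\|\le\s$, where $f(0)$ is the value at the zero pair. Bernstein's inequality gives $\|F''\|\le m^2\s$. Hence
$$
\big\|F(0)-\tfrac12(F(-\delta)+F(\delta))\big\|\le\tfrac12m^2\delta^2\s,
$$
and the result follows.
\end{proof}

The second example, which is simplest to state for unitary tuples, shows that scalar coefficients do not suffice. This is in contrast with Voiculescu's qualitative theorem.

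\begin{thm}
There are $d$ and $\kappa>0$ with the following property. For every $\e>0$ there are unitary $d$-tuples $U$, $V$ of infinite multiplicity such that $\dist(U,V)\ge\kappa$, while
$$
\big|\|p(U)\|-\|p(V)\|\big|\le\e n\|p\|_\infty
$$
for all $n\ge1$ and all scalar Laurent polynomials $p$ of degree at most $n$.
\end{thm}

\begin{proof}
Let $g_1,\dots,g_d$ be a symmetric generating set of $SL_3(\mathbb Z)$ containing the identity. By property (T), see \cite{BHV}, there is $q<1$ such that $\|d^{-1}\sum\pi(g_j)\|\le q$ for every unitary representation $\pi$ without nonzero invariant vectors. The congruence quotients provide pairwise inequivalent finite-dimensional irreducible representations $\pi_1,\pi_2,\dots$. Put $U^k=(\pi_k(g_j)\am)_{j=1}^d$.

Let $z_j$ be the generators of $\mathbb F_d$. The polynomial $d^{-1}\sum\overline{\pi_k(g_j)}\otimes z_j$ has norm $1$ at $U^k$ and norm at most $q$ at $U^l$ for $l\ne k$. So $\dist(U^k,U^l)\ge1-q$.

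The scalar polynomials of degree at most $1/\e$ form a finite-dimensional space. On its unit ball the functions $p\mapsto\|p(U^k)\|$ are bounded and equicontinuous. Hence two of them, with indices $k\ne l$, differ there by at most $\e$. Take $U=U^k$ and $V=U^l$. For $n>1/\e$ the required inequality is trivial.
\end{proof}

\section{\bf Tuples of unitary operators}\label{unit}

For unitary tuples, write $U\sim U'$ if $U_j\mapsto U_j'$ extends to a $*$-isomorphism of $C^*(U)$ onto $C^*(U')$. The {\it Haagerup--R\o rdam distance} is defined in \cite{GPSS} by
$$
{\rm d}_{\rm HR}(U,V)=\inf\{\|U'-V'\|:\ U'\sim U,\ V'\sim V\}.
$$
Let $\Delta(U,V)$ be the supremum of $\frac1n\big|\|p(U)\|-\|p(V)\|\big|$ over all $n\ge1$ and all matrix Laurent polynomials $p$ of degree at most $n$ with $\|p\|_\infty\le1$. The following theorem replaces \eqref{sqrt} by an estimate that has the same order on both sides.

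\begin{thm}\label{HRd}
For arbitrary unitary tuples $U$ and $V$,
$$
\tfrac2\pi\,\Delta(U,V)\le{\rm d}_{\rm HR}(U,V)\le\dist(U\am,V\am)\le240\,\Delta(U,V).
$$
\end{thm}

\begin{proof}
The first inequality follows from \eqref{bernu}, and the second is clear. Let $\lambda>\Delta(U,V)$ and $\delta=20\lambda$. We show that $\dist(U\am,V\am)\le12\delta$. We may assume that $\delta<1/2$.

Condition \eqref{hyp} holds with $\e=4/9$ and $n=\lfloor4/(9\lambda)\rfloor$, also with $U\am$ in place of $U$. By Theorem \ref{isou}, there is an isometry $J$ with $\|V\am J-JU\am\|\le\delta$. Put $Q=I-JJ^*$ and
$$
S_j=JU_j\am J^*+QV_j\am Q.
$$
Then
$$
V_j\am-S_j=(V_j\am J-JU_j\am)J^*+J(J^*V_j\am-U_j\am J^*)Q.
$$
Since $U_j$ and $V_j$ are unitary, both terms have norm at most $\delta$. So $S_j$ is an invertible contraction with $|S_j|\ge(1-2\delta)I$. Its unitary factor is within $4\delta$ of $V_j\am$, is block diagonal, and has the same first block as $S_j$.

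Thus $\dist(V\am,U\am\oplus C)\le4\delta$ for some unitary tuple $C$. By symmetry, $\dist(U\am,V\am\oplus D)\le4\delta$ for some unitary tuple $D$. The last paragraph of the proof of Theorem \ref{gen} now gives the bound $12\delta$.
\end{proof}

It is shown in the appendix to \cite{GPSS}, by the method of \cite{HR}, that a path of unitary tuples which is H\"older of order $\alpha\in(0,1)$ in the metric ${\rm d}_{\rm HR}$ has representatives on a single Hilbert space that form a H\"older path of the same order in the operator norm. Together with Theorem \ref{HRd}, this yields the following criterion.

\begin{cor}
Let $0<\alpha<1$ and let $U(t)$, $0\le t\le1$, be unitary tuples. The following are equivalent:

{\rm(i)} there are tuples $V(t)\sim U(t)$ on one Hilbert space such that
$$
\|V(s)-V(t)\|\le\operatorname{const}|s-t|^\alpha;
$$

{\rm(ii)} there is $M$ such that for all $n$ and all matrix Laurent polynomials $p$ of degree at most $n$,
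$$
\big|\|p(U(s))\|-\|p(U(t))\|\big|\le Mn\|p\|_\infty|s-t|^\alpha.
$$
\end{cor}

The sufficient conditions in \cite[Theorem 5.10]{KP} and those obtained from \eqref{sqrt} lose half of the H\"older exponent. Condition (ii) loses nothing and is also necessary.

\end{document}
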